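\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\di}{\mathsf d}
\newcommand{\de}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sr}{\mathsf r}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\BE}{\mathsf{BE}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
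\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{\textbf{Curvature-dimension bounds and Bochner's inequality\\ with negative $N$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Bochner's inequality $\BE(K,N)$ on infinitesimally Hilbertian $\CD(K,N)$ and $\CD^*(K,N)$ spaces, for real $K$ and \emph{negative} $N$. The reference measure may be infinite near a singular set, and we assume neither local compactness nor a non-branching or volume growth condition. For measures finite on bounded sets we prove the converse: Bochner's inequality and the Sobolev-to-Lipschitz property imply $\CD^*(K,N)$. We deduce a local-to-global theorem, Lipschitz regularity for the Poisson equation, and stability of the resulting compact $\RCD^*(K,N)$ spaces. We also show that the entropic curvature-dimension condition does not describe this class.
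\end{abstract}

\section{Introduction}

The purpose of this paper is to identify the Lagrangian and the Eulerian formulations of lower Ricci bounds on metric measure spaces, in the range $N<0$ of the dimensional parameter.

\paragraph{Curvature-dimension conditions and Bochner's inequality}
On a weighted Riemannian manifold, the bound $\mathrm{Ric}_N\ge K$ can be expressed in two ways that survive the loss of smoothness. The Lagrangian one is the condition $\CD(K,N)$ of Lott, Sturm and Villani, or its reduced form $\CD^*(K,N)$. It is a convexity property of entropies along Wasserstein geodesics. The Eulerian one is the condition $\BE(K,N)$ of Bakry and \'Emery, that is, Bochner's inequality
\[
\tfrac12\Delta|\nabla f|^2-\langle\nabla f,\nabla\Delta f\rangle\ \ge\ K|\nabla f|^2+\tfrac1N(\Delta f)^2 .
\]
Their equivalence on infinitesimally Hilbertian spaces is the foundation of the $\RCD$ theory. It is due to Ambrosio, Gigli and Savar\'e for $N=\infty$ \cite{AGS14b,AGS15}, and to Erbar, Kuwada and Sturm \cite{EKS} and Ambrosio, Mondino and Savar\'e \cite{AMS19} for $1\le N<\infty$. Both finite-dimensional proofs take the $\RCD(K,\infty)$ theory as their starting point.

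\paragraph{The case of negative dimension}
For $N<0$, Bochner's inequality on manifolds was proved by Ohta \cite{Ohta} and by Kolesnikov and Milman \cite{KM}. Ohta also introduced $\CD(K,N)$ and $\CD^*(K,N)$ in this range. These conditions admit heavy-tailed measures, and even measures that are not locally finite. Their stability is studied in \cite{MRS,Osh}, and optimal maps and globalization under a non-branching assumption in \cite{MR}.

It is noted in \cite{MRS} that a nonsmooth Bochner inequality is missing from this theory. Dello Schiavo, Magnabosco and Rigoni \cite{DMR} developed $\mathrm{EVI}_{K,N}$ gradient flows for $N<0$ with the prospect of connecting the two formulations and of defining $\RCD(K,N)$ spaces. The main obstacle is that negative dimension is \emph{weaker} than infinite dimension. No result of the $\RCD(K,\infty)$ theory is available, and the heat flow may even fail to preserve mass.

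\paragraph{Main results}
Let $K\in\R$ and $N<0$, and let $(X,\di,\m)$ be an infinitesimally Hilbertian geodesic space. When $\m$ is finite on bounded sets, we prove that
\[
\CD^*(K,N)\quad\Longleftrightarrow\quad \BE(K,N)\ \text{ and the Sobolev-to-Lipschitz property.}
\]
The implication from left to right, Theorem~\ref{t:A}, holds for all quasi-Radon measures, which is the setting of \cite{MRS,MR}. It applies in particular to infinitesimally Hilbertian $\CD(K,N)$ spaces. The converse is Theorem~\ref{t:B}, and Example~\ref{ex} shows that it is false for general quasi-Radon measures. In Section~\ref{s:5} we derive a local-to-global property without non-branching assumptions, the Lichnerowicz inequality, Lipschitz regularity of bounded functions with bounded Laplacian, and stability under measured Gromov--Hausdorff convergence of compact spaces.

In Section~\ref{s:6} we show that the approach of \cite{EKS} through the Boltzmann entropy cannot give these results. For $N<0$, the entropic condition $\CD^e(K,N)$ forces $\CD(K,\infty)$ locally, and on weighted manifolds it is equivalent to $\mathrm{Ric}_\infty\ge K$. This answers problem (c) in the introduction of \cite{Ohta}, raised also in \cite[\S7.1]{Mil}.

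Both implications are proved with resolvents in place of flows. For the first, we derive from $\CD^*(K,N)$ a Laplacian comparison for Kantorovich potentials, using the first-order calculus of \cite{AGS14b,Gig}. Applied at both ends of a penalized transport problem, it shows that the Hopf--Lax semigroup propagates upper Laplacian bounds. Such propagation was used to prove Bochner's formula on Alexandrov spaces by Zhang and Zhu \cite{ZZ}, following Petrunin. On $\RCD$ spaces it was deduced from heat flow estimates by Mondino and Semola \cite{MS}.

For the converse we adapt the action estimates of \cite{OW,DS}, in the dual form of \cite{AMS19}, to one implicit step of a porous medium equation. (A related contraction property of proximal minimizers appears in \cite{HZ}.) A single step needs no regularity beyond that in the definition of $\BE(K,N)$, and an absorption term compensates for negative curvature.

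\paragraph{Examples and outlook}
An interval with density $h$ satisfies $\CD(0,N)$ when $h^{1/(N-1)}$ is convex. Thus Theorem~\ref{t:A} covers $(\R,|x|^{N-1}\de x)$, whose measure is infinite near the origin. Both theorems cover the Cauchy measures on $\R^n$. They also cover $([x_0,\infty),e^{x^3}\de x)$ for large $x_0$, which is stochastically incomplete and satisfies no $\CD(K,\infty)$ condition. For $K=0$ the conditions $\CD$ and $\CD^*$ coincide. Whether $\CD^*(K,N)$ implies $\CD(K,N)$ for $K\neq0$ and $N<0$ is not decided here.

\section{Preliminaries}

Throughout the paper $K\in\R$, $N<0$, and
\[
\alpha:=-1/N>0,\qquad c(x,y):=\tfrac12\di(x,y)^2 .
\]
Integrals with no measure indicated are taken with respect to $\m$. All spaces are subject to the following assumption.

\begin{assumption}
$(X,\di)$ is a complete, separable, geodesic metric space. The Borel measure $\m$ has full support and is \emph{quasi-Radon}: the closed set $\mathcal S$ of points having no neighborhood of finite measure is $\m$-negligible.
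\end{assumption}

\subsection{Curvature-dimension conditions for $N<0$}

For finite measures of equal mass, $W^2(\mu_0,\mu_1)$ is the minimum of $\int\di^2\de\pi$ over couplings $\pi$. An \emph{optimal plan} is a finite measure $\Pi$ on geodesics $\gamma\colon[0,1]\to X$ whose endpoint coupling is optimal. We write $\ell=\di(\gamma_0,\gamma_1)$. The $W$-geodesics are the curves of time marginals of optimal plans; see \cite{Vil} for this and for Kantorovich duality.

We identify a density $\rho$ with the measure $\rho\m$, and denote by $\B$ the set of non-negative $\rho\in L^1\cap L^\infty$ with bounded support. Two elements of $\B$ are \emph{$r$-close} if they have the same mass and $\di\le r$ on the product of their supports.

Let $\mathfrak s_{K,N}$ solve $\mathfrak s''=-\frac KN\mathfrak s$ with $\mathfrak s(0)=0$ and $\mathfrak s'(0)=1$. Set $\ell_N:=\pi\sqrt{N/K}$ if $K<0$, and $\ell_N:=\infty$ otherwise. Define
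\[
\sigma^{(t)}_{K,N}(\theta):=\frac{\mathfrak s_{K,N}(t\theta)}{\mathfrak s_{K,N}(\theta)}\quad(\theta<\ell_N),\qquad
\sigma^{(t)}_{K,N}(\theta):=\infty\quad(\theta\ge\ell_N),\qquad
S_N(\rho\m):=\int\rho^{1-1/N},
\]
with $\sigma^{(t)}_{K,N}(0)=t$, and $S_N(\mu):=\infty$ if $\mu$ is not absolutely continuous.

\begin{definition}[\cite{Ohta}]
The space satisfies $\CD^*(K,N)$ if any two probability measures $\rho_0\m,\rho_1\m$ with bounded support and finite $S_N$ admit an optimal coupling $\pi$ and a connecting $W$-geodesic $(\mu_t)$ such that
\begin{equation}\label{CD}
S_{N'}(\mu_t)\le\int\Big[\sigma^{(1-t)}_{K,N'}(\di(x,y))\,\rho_0(x)^{-1/N'}+\sigma^{(t)}_{K,N'}(\di(x,y))\,\rho_1(y)^{-1/N'}\Big]\de\pi
\end{equation}
for all $t\in(0,1)$ and $N'\in[N,0)$.
\end{definition}

This condition is implied by $\CD(K,N)$ \cite[Prop.~4.7]{Ohta}. It is also implied by the variant in \cite{MR}, which in addition asks $S_N(\mu_t)$ to be finite when the right-hand side is infinite. We shall only use the following consequence, formulated for $0<r<\ell_N$.

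\begin{itemize}
\item[$(\mathsf C_r)$] Any $r$-close $\rho_0,\rho_1\in\B$ admit an optimal coupling and a geodesic $(\rho_t)$ such that $\sup_t\|\rho_t\|_{L^2}<\infty$ and \eqref{CD} holds for $N'=N$.
\end{itemize}

Taking $N'=\max\{N,-1\}$ and using homogeneity, we see that $\CD^*(K,N)$ implies $(\mathsf C_r)$ for small $r$.

\subsection{Sobolev calculus and Bochner's inequality}

We write $\lip u$ for the pointwise Lipschitz constant of $u$, and $|D^\pm u|$ for its ascending and descending slopes. Let $\Lip_c$ be the set of bounded Lipschitz $u$ such that some uniform neighborhood of $\{u\ne0\}$ is bounded and of finite measure. The Cheeger energy $\E(u)=\int|Du|^2$ is the $L^2$-relaxation of $\int(\lip u)^2$ from $\Lip_c$, and $W^{1,2}$ is its domain.

The space is \emph{infinitesimally Hilbertian} if $\E$ is quadratic, and we assume this until the end of Section~\ref{s:4}. Then $\E(u,v)=\int\Gamma(u,v)$ is a Dirichlet form, where $\Gamma$ is bilinear, local, obeys the Leibniz and chain rules, and $\Gamma(u):=\Gamma(u,u)=|Du|^2$. Each $u\in W^{1,2}$ is a strong limit of functions $u_j\in\Lip_c$ with $\lip u_j\to|Du|$ in $L^2$. By locality $\Gamma$ extends to locally Lipschitz functions $\psi$, and $|D\psi|\le|D^\pm\psi|$ a.e. See \cite{AGS14a,AGS14b,Gig}; for quasi-Radon measures, the pointwise statements are applied on balls of finite measure.

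Let $\T$ be the set of bounded non-negative $G\in W^{1,2}$ with $\m(G>0)<\infty$. If $v=u+\psi$, with $u\in W^{1,2}\cap L^\infty$ and $\psi$ bounded and Lipschitz, then
\begin{equation}\label{trunc}
\m(v>\eps)<\infty\quad\Longrightarrow\quad(v-\eps')^+\in\T\ \text{ for all }\eps'>\eps .
\end{equation}
Indeed, for $3\delta=\eps'-\eps$, the function $\min\{1,\delta^{-1}\max\{|u|,(\psi-\eps-\delta)^+\}\}$ is a Sobolev cut-off equal to $1$ on $\{v>\eps'\}$.

Let $\Delta$ be the generator of $\E$. The resolvent $R_\tau:=(I-\tau\Delta)^{-1}$ is symmetric, and extends to a positivity preserving contraction of each $L^p$, $1\le p\le\infty$.

\begin{definition}
The space satisfies $\BE(K,N)$ if
\begin{equation}\label{BE}
\frac12\int\Gamma(f)\Delta g\ \ge\ \int g\Big[\Gamma(f,\Delta f)+K\Gamma(f)+\frac1N(\Delta f)^2\Big]
\end{equation}
for all $f,g\in D(\Delta)$ with $\Delta f\in W^{1,2}$, $g\ge0$ and $g,\Delta g\in L^\infty$. It has the \emph{Sobolev-to-Lipschitz property} if each $u\in W^{1,2}$ with $|Du|\le1$ has a $1$-Lipschitz representative.
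\end{definition}

\begin{lemma}[Gradient estimate]\label{l:GE}
$\BE(K,N)$ holds if and only if, for all $h\in W^{1,2}$ and all $\tau>0$ with $1+2K\tau>0$,
\begin{equation}\label{GE}
\Gamma(R_\tau h)\le R_\tau\Big[\frac{\Gamma(h)}{1+2K\tau}+2\alpha\tau(\Delta R_\tau h)^2\Big].
\end{equation}
It suffices to have \eqref{GE} along a sequence $\tau\downarrow0$.
\end{lemma}

\begin{proof}
With $f=R_\tau h$ and $g=R_\tau\zeta$, where $0\le\zeta\in L^2\cap L^\infty$, inequality \eqref{BE} reads
\[
\int\zeta\,\Gamma(f)\le\int g\big[2\Gamma(f,h)-(1+2K\tau)\Gamma(f)+2\alpha\tau(\Delta f)^2\big],
\]
and Young's inequality gives \eqref{GE}. Conversely, \eqref{GE} for $h=f-\tau\Delta f$ yields
\[
\int g\,\Gamma(f)\le\int R_\tau g\,\Big[\Gamma(f)-2\tau\big(\Gamma(f,\Delta f)+K\Gamma(f)-\alpha(\Delta f)^2\big)\Big]+O(\tau^2).
\]
Since $(R_\tau g-g)/\tau=R_\tau\Delta g\to\Delta g$ weakly$^*$ in $L^\infty$, we obtain \eqref{BE}.
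\end{proof}

\begin{lemma}\label{l:plan}
Let $\Pi$ be a finite measure on a bounded set of geodesics, whose time marginals have densities bounded in $L^2$. For $u\in W^{1,2}$ and $s<t$,
\begin{align}
\int|u(\gamma_t)-u(\gamma_s)|\de\Pi&\le\int_s^t\!\!\int|Du|(\gamma_r)\,\ell\de\Pi\de r,\label{plan1}\\
\limsup_{t\downarrow s}\int\frac{|u(\gamma_t)-u(\gamma_s)|}{t-s}\de\Pi&\le\int|Du|(\gamma_s)\,\ell\de\Pi.\label{plan2}
\end{align}
Moreover, \eqref{plan2} holds for $u+\psi$ whenever $\psi$ is Lipschitz on bounded sets.
\end{lemma}

\begin{proof}
Inequality \eqref{plan1} holds on $\Lip_c$ with $\lip u$ in place of $|Du|$, and passes to the limit by the $L^2$ bound. The inner integral is continuous in $r$, since $\Lip_c$ is dense in $L^2$. This gives \eqref{plan2}. For the last claim, split $\Pi$ according to whether $\gamma_s$ lies in a large compact subset of $X\setminus\mathcal S$. Near that set $\psi$ agrees with an element of $\Lip_c$, and the contribution of the remaining part is arbitrarily small.
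\end{proof}

\begin{lemma}\label{l:StL}
$(i)$ Property $(\mathsf C_r)$ implies the Sobolev-to-Lipschitz property.

$(ii)$ Assume the Sobolev-to-Lipschitz property, and let $\m$ be finite on bounded sets. If $w$ is bounded, Sobolev on balls, and $|Dw|\le\zeta$ a.e.\ with $\zeta$ bounded and continuous, then $w$ has a Lipschitz representative with $\lip w\le\zeta$ everywhere.
\end{lemma}

\begin{proof}
$(i)$ Let $|Du|\le1$ and $\di(x,y)+2\eps\le r$. By \eqref{plan1}, the averages of $u$ against bounded probability densities on $B_\eps(x)$ and on $B_\eps(y)$ differ by at most $\di(x,y)+2\eps$. Hence $u$ has a locally $1$-Lipschitz representative, and $X$ is geodesic.

$(ii)$ Truncating $w$ between $\pm L(R-\di(\cdot,x))^+$, with $L>\sup\zeta$ and $R\to\infty$, shows that $w$ is Lipschitz. The same truncation of $w-w(x)$, with $L>\zeta(x)$ and $R$ small, gives $\lip w(x)\le L$.
\end{proof}

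Finally, for bounded $f$ let $Q_tf(y):=\inf_x[f(x)+c(x,y)/t]$ be the Hopf--Lax semigroup. We use three standard facts, see \cite[\S3]{AGS14a} and \cite[Lem.~3.1.5]{AGS08}.
\begin{itemize}
\item[(Q1)] $Q_tf$ is Lipschitz. For each $y$ and all but countably many $t$, the distances $\di(x_j,y)$ have the same limit along all minimizing sequences $(x_j)$ for $Q_tf(y)$.
\item[(Q2)] $\limsup_{t\downarrow0}(f-Q_tf)/t=\frac12|D^-f|^2$ for Lipschitz $f$.
\item[(Q3)] For Lipschitz $f$, the function $(t,y)\mapsto Q_tf(y)$ is Lipschitz and $\partial_tQ_tf+\frac12(\lip Q_tf)^2\le0$ a.e.
\end{itemize}

\section{From $\CD^*(K,N)$ to $\BE(K,N)$}\label{s:3}

In this section we assume $(\mathsf C_r)$ for some $r\in(0,\ell_N)$. For $\theta\in[0,r]$ we set
\[
\sA(\theta):=\frac{\theta}{\mathfrak s_{K,N}(\theta)},\qquad
\sB(\theta):=\frac{\theta\,\mathfrak s'_{K,N}(\theta)}{\mathfrak s_{K,N}(\theta)}.
\]
These are the derivatives of $t\mapsto\sigma^{(t)}_{K,N}(\theta)$ at $0$ and at $1$. Both are $1+O(\theta^2)$, and
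\begin{equation}\label{AB}
\sA(\theta)^2-\sB(\theta)^2=-\alpha K\theta^2 .
\end{equation}

\subsection{Laplacian comparison for Kantorovich potentials}

A function $\psi$, Lipschitz on bounded sets, is a \emph{potential from $\rho_0$ to $\rho_1$} if there is a coupling $\pi$ such that $x$ minimizes $c(\cdot,y)-\psi$ on $X$ for $\pi$-a.e.\ $(x,y)$. Then $\pi$ is optimal, and every optimal coupling has the same property. Potentials between elements of $\B$ of equal mass exist by Kantorovich duality.

\begin{prop}\label{p:LC}
Let $\rho_0,\rho_1\in\B$ be $r$-close, $\pi$ an optimal coupling, and $\psi$ a potential from $\rho_0$ to $\rho_1$. If $G=w\rho_0^{1+\alpha}\in\T$ with $w\ge0$ bounded, then
\begin{equation}\label{LC}
-\alpha\,\E(G,\psi)\le\int w(x)\big[\sA(\di(x,y))\rho_1(y)^\alpha-\sB(\di(x,y))\rho_0(x)^\alpha\big]\de\pi .
\end{equation}
In particular, if $G\in\T$ and $\rho_0\ge\Lambda>0$ on $\{G>0\}$, then
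\begin{equation}\label{LC2}
-\alpha\,\E(G,\psi)\le\Big[\Lambda^{-\alpha}\|\rho_1\|_\infty^\alpha\max_{[0,r]}\sA-\min_{[0,r]}\sB\Big]\int G .
\end{equation}
\end{prop}

\begin{proof}
Let $\Pi$ lift the geodesic $(\rho_t)$ given by $(\mathsf C_r)$. The minimizing property of $\psi$ gives $|D^+\psi|(x)\le\di(x,y)$ a.e.\ for every optimal coupling, and
\begin{equation}\label{desc}
\psi(\gamma_0)-\psi(\gamma_t)\ge(t-t^2/2)\,\ell^2\qquad\Pi\text{-a.e.}
\end{equation}
By \eqref{plan2} and Cauchy--Schwarz, $W^2(\rho_0,\rho_1)\le\int|D\psi|^2\rho_0$. Hence $\di(x,y)=|D\psi|(x)$ a.e.\ for every optimal coupling. By symmetry, $\di(x,y)$ is also a function of $y$ that does not depend on the optimal coupling.

For $u\in W^{1,2}$, apply \eqref{plan2} to $\psi+\eps u$ and subtract \eqref{desc}:
\[
\eps\limsup_{t\downarrow0}\frac1t\int u\,(\rho_0-\rho_t)\le\int\big(|D(\psi+\eps u)|\,|D\psi|-|D\psi|^2\big)\rho_0\le\frac12\int\big(\Gamma(\psi+\eps u)-\Gamma(\psi)\big)\rho_0 .
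\]
Letting $\eps\downarrow0$, we get $\liminf_{t\downarrow0}\frac1t\int u(\rho_t-\rho_0)\ge-\int\Gamma(u,\psi)\rho_0$.

Suppose first that $w=1$ and $\rho_0^\alpha\in W^{1,2}$. By convexity, $S_N(\rho_t)-S_N(\rho_0)\ge(1+\alpha)\int\rho_0^\alpha(\rho_t-\rho_0)$, so that
\[
\liminf_{t\downarrow0}\frac{S_N(\rho_t)-S_N(\rho_0)}t\ge-\alpha\,\E(\rho_0^{1+\alpha},\psi).
\]
Differentiating \eqref{CD} at $t=0$ gives \eqref{LC} for one optimal coupling, hence for all.

Next let $w$ be arbitrary, and suppose $G^\vartheta\in W^{1,2}$, where $\vartheta=\alpha/(1+\alpha)$. The measure $w(x)^{1/(1+\alpha)}\pi$ has $r$-close marginals $G^{1/(1+\alpha)}$ and $\tilde\rho_1$, and $\psi$ is a potential for it. If $(\pi_y)$ is the disintegration of $\pi$ over $y$, Jensen's inequality gives $\tilde\rho_1(y)^{1+\alpha}\le\rho_1(y)^{1+\alpha}\int w\de\pi_y$. Since $\sA(\di(x,y))$ is a positive function of $y$, the previous case implies \eqref{LC}.

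In general, apply this to $((G^\vartheta-\delta)^+)^{1/\vartheta}$, which increases to $G$ and converges to it in $W^{1,2}$ as $\delta\downarrow0$.
\end{proof}

For the rest of the section we fix $r_0\le r$ such that $\frac34\le\sA,\sB\le\frac54$ on $[0,r_0]$, and set
\[
\sr(y):=\sup\{s\in[0,r_0/10]:\m(B_s(y))<\infty\}.
\]
This function is $1$-Lipschitz and positive outside $\mathcal S$. The next estimate will keep our transports inside balls of finite measure.

\begin{lemma}\label{l:decay}
If $f\in D(\Delta)$ and $f,\Delta f\in L^\infty$, then $|f|\le C\sr^2$ a.e.\ for some constant $C$.
\end{lemma}

\begin{proof}
Let $\sr(y)<s<r_0/10$ and $\eps>0$. Let $\rho_0$ be the indicator of $\{f>\eps\}\cap B_{r_0/2}(y)$, and suppose $\rho_0\neq0$. Since $\m(B_s(y))=\infty$, there is $\rho_1\in\B$ of the same mass, concentrated on $B_s(y)$, with $\rho_1^\alpha\le1/5$. Take a potential $\psi=\inf_{z\in\supp\rho_1}[c(\cdot,z)-a(z)]$, normalized by $\sup a=0$. Then
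\[
\tfrac12\big((\di(\cdot,y)-s)^+\big)^2\le\psi\le\tfrac12(\di(\cdot,y)+s)^2 .
\]
Fix $C>\max\{13\|f\|_\infty/r_0^2,\,2\alpha\|\Delta f\|_\infty\}$. The function $G=(f-\eps-C\psi)^+\in\T$ vanishes where $\rho_0=0$. By \eqref{LC2},
\[
0\le\E(G,G)=\E(G,f)-C\E(G,\psi)\le\Big(\|\Delta f\|_\infty-\frac C{2\alpha}\Big)\int G .
\]
Thus $G=0$, and $f\le\eps+2Cs^2$ a.e.\ on $B_s(y)$. This is trivially true if $\rho_0=0$, and the same holds for $-f$. Letting $(y,s,\eps)$ range in a countable dense set proves the claim on $\{\sr<r_0/10\}$. Elsewhere it follows from the boundedness of $f$.
\end{proof}

\subsection{Laplacian bounds along the Hopf--Lax semigroup}

Fix $K'<K$ and $\tau>0$ with $\lambda:=1+2K'\tau>0$. Let $h\in L^2$ be bounded and Lipschitz, and let $f:=R_\tau h$. We do not yet know that $f$ is continuous. We choose a bounded Borel representative such that $|f|\le C\sr^2$ everywhere, and whose infimum on each open set equals its essential infimum. The latter is achieved by taking the maximum of $f$ and its essential lower limit. Set
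\[
b_t:=\frac{Q_tf-Q_{t/\lambda}h}{\tau},
\]
which is bounded uniformly in $t$.

\begin{prop}\label{p:HL}
For almost every sufficiently small $t>0$,
\begin{equation}\label{HL}
-\E(G,Q_tf)\le\int G\,\frac{b_t}{1-\alpha tb_t}\qquad\text{for all }G\in\T .
\end{equation}
\end{prop}

\begin{proof}
By (Q1) and Fubini's theorem, for a.e.\ $t$ the limit distance $\theta(y)$ in (Q1) exists for a.e.\ $y$. Fix such a $t$. Below, the smallness required of $t$ does not depend on $G$. Set
\[
F:=tf,\qquad\psi:=tQ_tf=\inf_x[F(x)+c(x,\cdot)],\qquad
\xi:=tb_t+K'\theta^2,\qquad w:=\frac{\sB(\theta)-\alpha\xi}{\sA(\theta)} .
\]
Since $\theta^2\le4t\|f\|_\infty$, we have $\frac12\le w\le2$ for small $t$.

\emph{Step 1: a penalized problem.} Let $y_0\notin\mathcal S$, $s:=\sr(y_0)/7$, $B:=B_s(y_0)$ and $E:=B_{6s}(y_0)$, so that $\m(E)<\infty$. For small $t$ we have $|F|\le\frac1{169}(7s+\di(\cdot,y_0))^2$. Hence $|F|\le s^2$ on $E$, and for $y\in B$ the infimum defining $\psi(y)$ may be restricted to $E$.

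Let $0\le G\in\Lip_c$ be supported in $B_{s/2}(y_0)$, and put $\rho:=(G/w)^{1/(1+\alpha)}$. For $\eps>0$, let $\eta$ minimize the convex, coercive, lower semicontinuous functional
\[
\int F\eta+\frac\eps2\int\eta^2+\frac12W^2(\eta,\rho)
\]
among non-negative $\eta\in L^2(E)$ with the mass of $\rho$. Let $\pi$ be an optimal coupling of $\eta$ and $\rho$, and define
\[
\psi_\eps(y):=\essinf_{x\in E}\,[F(x)+\eps\eta(x)+c(x,y)],\qquad
\phi(x):=\sup_{y\in B}\,[\psi_\eps(y)-c(x,y)].
\]
Linear variations show that $\pi$ minimizes $\int[F(x)+\eps\eta(x)+c(x,y)]\de\pi'$ among all $\pi'$ with first marginal in $L^2(E)$ and second marginal $\rho$. The infimum of this problem is $\int\psi_\eps\rho$. To approach it, cut $\rho$ into finitely many pieces, all but one of small diameter and the last of small mass, and spread each piece uniformly over a set of almost minimizers. Therefore $F(x)+\eps\eta(x)+c(x,y)=\psi_\eps(y)$ for $\pi$-a.e.\ $(x,y)$.

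It follows that $\phi\le F+\eps\eta$ a.e.\ on $E$, with equality on $\{\eta>0\}$. Thus
\begin{equation}\label{EL}
\eps\eta=(\phi-F)^+\quad\text{a.e.\ on }E .
\end{equation}
Moreover, $\psi_\eps$ is a potential from $\rho$ to $\eta$, and $-\phi$ is a potential from $\eta$ to $\rho$.

On any $A\subset E$ of positive measure, $\essinf_A\eta\le\int\rho/\m(A)$. Taking for $A$ a set of almost minimizers, we find that $\psi\le\psi_\eps\to\psi$ pointwise on $B$ as $\eps\downarrow0$. Taking $A=B$, we find $\psi_\eps\le4s^2$ on $B$ for small $\eps$. Then $\phi\le-4s^2<F$ on $E\setminus B_{5s}(y_0)$, and \eqref{EL} shows that $\eta\in\T\cap\B$.

\emph{Step 2: comparison at $\eta$.} If $G'$ is a non-decreasing Lipschitz function of $\eta$ vanishing at $0$, then \eqref{EL} gives
\[
\E(G',\phi)=\E(G',F)+\eps\E(G',\eta)\ge-\int G'\Delta F .
\]
Choose $G'=(\eta-\Lambda)^+$ with $\Lambda^\alpha=5\|\rho\|_\infty^\alpha$. By \eqref{LC2}, $\frac12\int G'\le\alpha\int G'\Delta F$. Hence $\eta\le\Lambda$, uniformly in $\eps$, once $\alpha t\|\Delta f\|_\infty<\frac12$. Next choose $G'=\eta^{1+\alpha}$. By \eqref{LC}, with $\di=\di(x,y)$,
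\begin{equation}\label{xside}
\int\big[\sB(\di)-\alpha\Delta F(x)\big]\eta(x)^\alpha\de\pi\le\int\sA(\di)\rho(y)^\alpha\de\pi .
\end{equation}

\emph{Step 3: comparison at $\rho$.} The defect $e:=F(x)+c(x,y)-\psi(y)$ satisfies $0\le e\le(\psi_\eps-\psi)(y)$ for $\pi$-a.e.\ $(x,y)$. By dominated convergence and the definition of $\theta$,
\[
\int\big(e+|\di-\theta(y)|\big)\de\pi\to0\qquad\text{as }\eps\downarrow0 .
\]
Since $\tau\Delta F=F-th$ and $tQ_{t/\lambda}h(y)\le th(x)+\lambda c(x,y)$, we have
\[
\Delta F(x)\le tb_t(y)+K'\di^2+e/\tau\qquad\pi\text{-a.e.}
\]
So $w(y)\sA(\di)\le\sB(\di)-\alpha\Delta F(x)$, up to an error that vanishes in $L^1(\pi)$. We apply \eqref{LC} to $G=w\rho^{1+\alpha}$, and then use \eqref{xside} and $\eta\le\Lambda$:
\[
-\alpha\,\E(G,\psi_\eps)\le\int w(y)\big[\sA(\di)\eta(x)^\alpha-\sB(\di)\rho(y)^\alpha\big]\de\pi\le\int G\Big[\frac{\sA(\theta)}w-\sB(\theta)\Big]+o(1).
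\]
The $\psi_\eps$ are equi-Lipschitz on $B$, so $\E(G,\psi_\eps)\to\E(G,\psi)$. By \eqref{AB} and $\theta^2=O(t)$,
\[
\frac1\alpha\Big[\frac{\sA(\theta)}w-\sB(\theta)\Big]=\frac{\xi\,\sB(\theta)-K\theta^2}{\sB(\theta)-\alpha\xi}=\frac{tb_t}{1-\alpha tb_t}-(K-K')\theta^2+O(t\theta^2).
\]
For small $t$, this proves \eqref{HL} for our $G$.

\emph{Step 4: general test functions.} Let $0\le G\in\Lip_c$. Then $\sr\ge30s'$ on $\{G>0\}$ for some $s'>0$. Take $(y_i)$ dense in this set, and let
\[
G_n:=G\max_{i\le n}\min\{1,(2-\di(\cdot,y_i)/s')^+\}.
\]
Steps 1--3 apply to each $G_n-G_{n-1}$, and $G_n\to G$ weakly in $W^{1,2}$. So \eqref{HL} holds for $G$.

Finally, approximate $G\in\T$ strongly by $u_j\in\Lip_c$. The functions $(u_j-\delta)^+$ converge to $(G-\delta)^+$ in $W^{1,2}$, and their positivity sets have uniformly bounded measure. We may therefore let $j\to\infty$ and then $\delta\downarrow0$ in \eqref{HL}.
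\end{proof}

\subsection{Bochner's inequality}

\begin{theorem}\label{t:A}
Let $(X,\di,\m)$ be infinitesimally Hilbertian, with $\m$ quasi-Radon, and let $K\in\R$ and $N<0$. Assume $\CD^*(K,N)$, or only $(\mathsf C_r)$ for some $r>0$. Then $\BE(K,N)$, the gradient estimate \eqref{GE} and the Sobolev-to-Lipschitz property hold.
\end{theorem}

\begin{proof}
By Lemmas~\ref{l:GE} and~\ref{l:StL} it suffices to prove \eqref{GE}. In the notation above, set
\[
v_t:=\frac{f-Q_tf}t,\qquad\Phi_t:=\frac{h-Q_{t/\lambda}h}t+\frac{\alpha\tau b_t^2}{1-\alpha tb_t}.
\]
The $\Phi_t$ are non-negative and uniformly bounded. For $t$ as in Proposition~\ref{p:HL}, the equation $f-\tau\Delta f=h$ and \eqref{HL} give
\[
\int v_tG+\tau\E(G,v_t)\le\int\Phi_tG,\qquad G\in\T .
\]
This yields a comparison principle: for $\eps>0$,
\begin{equation}\label{comp}
\m(v_t>\eps)<\infty\quad\Longrightarrow\quad v_t\le\eps+R_\tau\Phi_t\ \text{ a.e.}
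\end{equation}
Indeed, let $u=R_\tau(\Phi_t\mathbf 1_{\{v_t>\eps\}})$ and $\eps'>\eps$. Then $G=(v_t-u-\eps')^+$ lies in $\T$ by \eqref{trunc}. It satisfies $\int(v_t-u)G+\tau\E(G,G)\le0$, so it vanishes. Since the space may be stochastically incomplete, we have to verify the hypothesis of \eqref{comp}.

Suppose first that $h\ge0$. Then $0\le v_t\le f/t\in L^2$, so every $\eps$ is admissible and $v_t\le R_\tau\Phi_t\le C$. Using countably many $t$, we find that $f(y)-f(x)\le c(x,y)/t+Ct$ outside a null set, for all small $t$. Hence $f$ has a Lipschitz representative. By linearity, $R_\tau$ preserves the class of bounded Lipschitz functions in $L^2$. From now on we use Lipschitz representatives, so that $b_t\to\Delta f$ uniformly as $t\downarrow0$.

Now let $h\in\Lip_c$ have any sign, and put $f_\pm:=R_\tau h^\pm$. Take $0\le\chi\in\Lip_c$ equal to $1$ on $\{h\ne0\}$. For large $C$, the functions $\Phi_t$ associated with $h^\pm$ are at most
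\[
\Psi:=C\chi+\alpha\tau\big[(\Delta f_+)^2+(\Delta f_-)^2\big]
\]
up to a uniform $o(1)$. The function $\Theta:=R_\tau\Psi$ is Lipschitz and belongs to $L^2$. By the non-negative case and continuity,
\[
f_\pm(y)-f_\pm(x)\le\frac{c(x,y)}{2t}+2t\,\Theta(y)+o(t)\qquad\text{uniformly in }x,y .
\]
We add the inequality for $f_+$ to the one for $f_-$ with $x$ and $y$ exchanged. Only points with $\di(x,y)\le2t\Lip(f)$ matter in $Q_tf(y)$, so we obtain $v_t\le4\Theta+o(1)$ uniformly. Thus \eqref{comp} applies with $\eps=o(1)$, and by continuity in $t$,
\[
\sup_{t<T}v_t\le R_\tau\Big(\sup_{t<T}\Phi_t\Big)+o(1)\qquad\text{as }T\downarrow0 .
\]
By (Q2) and monotone convergence,
\[
\Gamma(f)\le|D^-f|^2\le R_\tau\big[\lambda^{-1}(\lip h)^2+2\alpha\tau(\Delta f)^2\big].
\]
Approximating $h\in W^{1,2}$ by $h_j\in\Lip_c$ with $\lip h_j\to|Dh|$ in $L^2$, and letting $K'\uparrow K$, we obtain \eqref{GE}.
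\end{proof}

\section{From $\BE(K,N)$ to $\CD^*(K,N)$}\label{s:4}

In this section $\m$ is finite on bounded sets, and we assume $\BE(K,N)$ and the Sobolev-to-Lipschitz property.

\subsection{Subsolutions and regular curves}

A \emph{subsolution} is a Lipschitz function $\psi$ on $[0,1]\times X$, with bounded support, such that $\partial_s\psi_s+\frac12\Gamma(\psi_s)\le0$ a.e. If $\rho^0,\rho^1\in\B$ are $r$-close, there is an \emph{optimal subsolution}, meaning one with
\begin{equation}\label{opt}
0\le\psi\le r^2/2,\qquad\int\psi_1\rho^1-\int\psi_0\rho^0=\tfrac12W^2(\rho^0,\rho^1).
\end{equation}
Indeed, take an optimal dual pair $a_0(x)+a_1(y)\le c(x,y)$ on the supports, with $\sup a_1=r^2/2$. Then set $\psi_0=\sup_y(a_1(y)-c(\cdot,y))^+$ and $\psi_s=Q_s\psi_0$, and recall (Q3).

A \emph{regular curve} is a smooth map $[0,1]\ni s\mapsto\rho_s\in L^\infty$ of non-negative functions supported in a fixed ball. Its mass need not be constant. For $u\in W^{1,2}$ we write
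\[
\mathcal L(\rho_s,u):=\int\Big(u\,\dot\rho_s-\frac12\rho_s\Gamma(u)\Big).
\]
The following lemma replaces the mollification of geodesics by the heat flow. The duality argument is close to those of \cite{AES}.

\begin{lemma}\label{l:curve}
Let $\rho^0,\rho^1\in\B$ have the same mass, and let $s_0\in(0,1)$ and $M,\eps>0$. There is a regular curve from $\rho^0$ to $\rho^1$, constant on $[0,s_0]$, such that
\[
\int_{s_0}^1\mathcal L(\rho_s,u_s)\de s\le\frac{W^2(\rho^0,\rho^1)}{2(1-s_0)}+\eps\qquad\text{for all }u\in C([s_0,1];W^{1,2})\text{ with }|u|\le M .
\]
\end{lemma}

\begin{proof}
Write $H(u)=\partial_su+\frac12\Gamma(u)$, and let $B_j$ be concentric balls of radius $j$. Let $u$ range over $C^1([0,1];W^{1,2})$ with $|u|\le M$, and $\rho$ over the weakly$^*$ compact set of functions on $[0,1]\times X$ with $0\le\rho\le j\mathbf 1_{B_j}$. By the minimax theorem,
\begin{align*}
I_j&:=\min_\rho\sup_u\Big[\int u_1\rho^1-\int u_0\rho^0-\int_0^1\!\!\int\rho H(u)\Big]\\
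&\phantom{:}=\sup_u\Big[\int u_1\rho^1-\int u_0\rho^0-j\int_0^1\!\!\int_{B_j}H(u)^+\Big].
\end{align*}
The sequence $I_j$ is non-negative and non-increasing. We claim that its limit is at most $\frac12W^2$.

If $u^j$ attains the last supremum up to $1/j$, then $H(u^j)^+\to0$ in $L^1$ on bounded sets. Along a subsequence, $u^j\to u$ weakly$^*$. Let $w^j$ and $w$ be their convolutions in time with a kernel supported in $[-\theta,\theta]$. By Jensen's inequality and weak lower semicontinuity, for each $s\in[\theta,1-\theta]$ the function $w_s$ is Sobolev on balls and $\frac12\Gamma(w_s)\le-\partial_sw_s$.

All time derivatives of $w$ are bounded. Hence the $w_s$ are equi-Lipschitz by Lemma~\ref{l:StL}, and $\partial_sw$ is continuous, being a uniform limit of difference quotients. The same lemma now gives $\partial_sw+\frac12(\lip w_s)^2\le0$ everywhere. Integrating along geodesics,
\[
w_{1-\theta}(y)-w_\theta(x)\le\frac{c(x,y)}{1-2\theta}.
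\]
Since $\partial_su^j\le H(u^j)^+$, we also have $u^j_1\le w^j_{1-\theta}+o(1)$ and $w^j_\theta\le u^j_0+o(1)$ in $L^1$ on balls. Letting $j\to\infty$ and then $\theta\downarrow0$ proves the claim.

Take a minimizer $\rho$ for large $j$, and extend it by $\rho^0$ for $s<0$ and by $\rho^1$ for $s>1$. Then $-\int_\R\int\rho H(u)\le I_j$ for all $u\in C^1_c(\R;W^{1,2})$ with $|u|\le M$. This property is preserved when $\rho$ is convolved in time at a small scale $\theta$, and it then reads $\int_\R\mathcal L(\rho_s,u_s)\de s\le I_j$. By approximation it extends to $u$ continuous on $[-2\theta,1+2\theta]$ and zero elsewhere. Reparametrizing this interval affinely onto $[s_0,1]$ multiplies the bound by $(1+4\theta)/(1-s_0)$.
\end{proof}

\subsection{An action estimate for the porous medium resolvent}

Fix $\beta\ge\alpha$, $k\ge0$ and $\delta\in(0,1)$. Put $q=1+\beta$, $L=\Delta-k$, and
\[
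P(t):=(t+\delta)^q-\delta^q,\qquad U(t):=\frac{P(t)-q\delta^\beta t}\beta,\qquad
\U_\delta(\rho):=\int U(\rho),\qquad\U(\rho):=\frac1\beta\int\rho^q .
\]
As $\delta\downarrow0$, $\U_\delta\to\U$ uniformly on bounded sets of densities in $L^1\cap L^\infty$.

For $\rho\in\B$ and $\tau>0$ there is a unique $\eta=J_\tau\rho\ge0$ in $L^1\cap L^\infty$ such that $P(\eta)\in D(\Delta)$ and
\begin{equation}\label{res}
\eta-\tau LP(\eta)=\rho,\qquad\text{and moreover}\qquad\|\eta\|_{L^p}\le\|\rho\|_{L^p}\quad(1\le p\le\infty).
\end{equation}
To see this, extend $P$ from a large interval to a bi-Lipschitz map of $\R$. Then $P(\eta)$ is obtained by minimizing a strictly convex coercive functional on $W^{1,2}$, and the bounds follow by testing with monotone functions of $\eta$. Testing with $D(\Delta)$ shows that $J_\tau\rho\to\rho=:J_0\rho$ weakly in $L^2$ as $\tau\downarrow0$. The convergence is strong by the $L^2$ bound.

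Let $(\rho_s)$ be a regular curve and $\psi$ a subsolution. Let $\tau(s)$ be smooth on $[0,1]$ and positive on $(0,1)$. Omitting $s$ from the notation, set
\[
\eta:=J_{\tau}\rho,\qquad n:=\eta+\delta,\qquad g:=P(\eta),\qquad a:=P'(\eta)=qn^\beta,\qquad p:=U'(\eta),
\]
and let $u$ solve the linear equation
\begin{equation}\label{dual}
u-\tau aLu=\psi+\tau'p .
\end{equation}
Since $a$ is bounded above and away from $0$, the operator $a^{-1}-\tau L$ is an isomorphism from the space $Y:=\{v\in D(\Delta):v,\Delta v\in L^1\cap L^\infty\}$ onto $L^1\cap L^\infty$. By the implicit function theorem, $g\in C^1((0,1);Y)$. Consequently $u\in C((0,1);Y)$.

\begin{prop}[Action estimate]\label{p:action}
For a.e.\ $s\in(0,1)$,
\begin{equation}\label{action}
\frac{\mathrm d}{\mathrm ds}\int\psi\eta+\tau'\frac{\mathrm d}{\mathrm ds}\U_\delta(\eta)+\int\Big[\frac n2\,\Gamma(u-\psi)+g\,\mathcal R\Big]\le\mathcal L(\rho_s,u)+\frac\delta2\E(\psi),
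\end{equation}
where
\[
\mathcal R:=\tau\Big[\big(K+\tfrac k2\big)\Gamma(u)+(\beta-\alpha)(\Delta u)^2-\beta k\,u\Delta u\Big]+k\tau'u .
\]
\end{prop}

\begin{proof}
Differentiating \eqref{res} gives $\dot\eta-\tau L(a\dot\eta)=\dot\rho+\tau'Lg$. We test this with $u$, and use \eqref{dual} and $\Gamma(u,g)=n\Gamma(u,p)$:
\begin{equation}\label{first}
\int\psi\dot\eta+\tau'\frac{\mathrm d}{\mathrm ds}\U_\delta(\eta)=\int u\dot\rho-\tau'\int n\Gamma(u,p)-k\tau'\int gu .
\end{equation}
By \eqref{dual}, $z:=Lu$ belongs to $W^{1,2}\cap L^\infty$. Thus the pair $(u,g)$ is admissible in \eqref{BE}, which gives
\[
\frac1{2\tau}\int(\eta-\rho)\Gamma(u)=\frac12\int\Gamma(u)Lg\ge\int g\Big[\Gamma(u,z)+\big(K+\tfrac k2\big)\Gamma(u)-\alpha(\Delta u)^2\Big].
\]
The chain rule gives $n\Gamma(u,az)=n^q\Gamma(u,z)+\beta\Gamma(u,n^qz)$. Since $n^q=g+\delta^q$,
\[
\int n\Gamma(u,az)=\int g\big[\Gamma(u,z)-\beta z\Delta u\big]-q\delta^q\int z\Delta u,
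\]
and $\int z\Delta u=\int(\Delta u)^2+k\E(u)\ge0$. We combine the last two displays, using $\tau az=u-\psi-\tau'p$ and $\eta\le n$:
\[
\frac12\int\rho\,\Gamma(u)+\int g\,(\mathcal R-k\tau'u)\le\int n\Big[\frac12\Gamma(\psi)-\frac12\Gamma(u-\psi)+\tau'\Gamma(u,p)\Big].
\]
Adding this to \eqref{first}, and using $\int\eta\,\partial_s\psi\le-\frac12\int\eta\Gamma(\psi)$, we obtain \eqref{action}.
\end{proof}

\subsection{Convexity along plans with bounded densities}

We call an optimal plan \emph{bounded} if it is concentrated on a bounded set of geodesics and its time marginals have uniformly bounded densities. Along such plans the action estimate with $k=0$ gives the sharp inequality.

\begin{prop}\label{p:sharp}
Let $\Pi$ be an optimal plan which is a countable sum of bounded plans. Then its time marginals and its endpoint coupling satisfy \eqref{CD} for all $N'\in[N,0)$.
\end{prop}

\begin{proof}
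Take $\beta=-1/N'$ and $k=0$. If $\Pi(\ell\ge\ell_{N'})>0$, the right-hand side of \eqref{CD} is infinite. Otherwise, by monotone convergence, we may assume that $\Pi$ is bounded and that $\ell$ ranges in a compact subset of $[0,\ell_{N'})$. Let $(\rho_s)$ be its densities, $W=W(\rho_0,\rho_1)$, and $\psi$ an optimal subsolution.

The map $s\mapsto\psi_s$ is a.e.\ differentiable in $L^2$, and $s\mapsto\rho_s$ is weakly continuous in $L^2$. So \eqref{plan2} gives, for a.e.\ $s$,
\[
\frac{\mathrm d}{\mathrm ds}\int\psi_s\rho_s\le\int\big[\partial_s\psi_s+\ell\,|D\psi_s|\big](\gamma_s)\de\Pi\le\frac12W^2-\frac12\int\big(|D\psi_s|(\gamma_s)-\ell\big)^2\de\Pi .
\]
Comparing with \eqref{opt}, we find
\begin{equation}\label{speed}
|D\psi_s|(\gamma_s)=\ell\qquad\Pi\text{-a.e., for a.e.\ }s .
\end{equation}

Let $\lambda>0$ be small. Extend $(\rho_s)$ by constants, convolve in time at scale $\lambda^2$, and reparametrize onto $[0,1]$. By \eqref{plan1} and Young's inequality, this gives a regular curve $\rho^\lambda$ from $\rho_0$ to $\rho_1$ with $\mathcal L(\rho^\lambda_s,u)\le\frac12W^2+O(\lambda^2)$, uniformly in $s$ and $u\in W^{1,2}$.

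Apply \eqref{action} to this curve with $\delta=\lambda^2$ and $\tau=\lambda\omega$. Here $\omega$ is smooth, positive on $(0,1)$, and zero at the endpoints. Since $g\le Cn$ and $n\le C$ uniformly in $\lambda$, Young's inequality gives
\[
\frac n2\,\Gamma(u-\psi)+\tau Kg\,\Gamma(u)\ge\tau Kg\,\Gamma(\psi)-C\lambda^2\Gamma(\psi).
\]
We integrate in $s$. The terms $\frac12W^2$ cancel by \eqref{opt}, and after division by $\lambda$,
\[
\big[\omega'\U_\delta(\eta)\big]_0^1-\int_0^1\omega''\U_\delta(\eta)\de s+K\int_0^1\omega\int g\,\Gamma(\psi)\de s\le O(\lambda).
\]
As $\lambda\downarrow0$, $\rho^\lambda\to\rho$ in $L^2([0,1]\times X)$. By \eqref{res}, $\eta-\rho^\lambda\to0$ weakly and $\|\eta\|_{L^2}\le\|\rho^\lambda\|_{L^2}$. Hence $\eta\to\rho$ in $L^2$, and also in $L^q$ by the $L^1$ and $L^\infty$ bounds. With $S(s):=S_{N'}(\rho_s)$ we conclude that
\begin{equation}\label{weak}
\big[\omega'S\big]_0^1-\int_0^1\omega''S\de s+\beta K\int_0^1\omega\int\rho_s^q\,\Gamma(\psi_s)\de s\le0 .
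\end{equation}

Suppose that $\ell$ ranges in a compact interval $I\subset[0,\ell_{N'})$, and let $\bar\ell$ minimize $K\ell^2$ on $I$. By \eqref{speed}, we may replace $\Gamma(\psi_s)$ by $\bar\ell^2$ in \eqref{weak}. Since $\beta K\bar\ell^2>-\pi^2$, for each smooth $\zeta>0$ the solution of $\beta K\bar\ell^2\omega-\omega''=\zeta$ with zero boundary values is positive on $(0,1)$. For this $\omega$, the function
\[
y(s):=\sigma^{(1-s)}_{K,N'}(\bar\ell)S(0)+\sigma^{(s)}_{K,N'}(\bar\ell)S(1)
\]
satisfies $[\omega'y]_0^1+\int_0^1\zeta y\de s=0$. Thus $\int_0^1\zeta(S-y)\de s\le0$, and $S\le y$ a.e.

Now split $\Pi$ into finitely many pieces on which $\ell$ ranges in disjoint short intervals, and apply this to each piece. By \eqref{speed}, their time marginals are mutually singular for a.e.\ $s$, so their entropies add up to $S(s)$. Their endpoint densities are at most $\rho_0$ and $\rho_1$. Refining the partition gives \eqref{CD} for a.e.\ $s$. It extends to every $s$ by lower semicontinuity of $S$.
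\end{proof}

\begin{remark}\label{r:restr}
Suppose that the endpoint densities of an optimal plan are at most $M$, and that the marginals $(\mu'_t)$ of each of its restrictions satisfy $S_{N'}(\mu'_t)\le C[S_{N'}(\mu'_0)+S_{N'}(\mu'_1)]$. Restricting to $\{\rho_t(\gamma_t)>\Lambda\}$ shows that $\rho_t\le(2C)^{-N'}M$.
\end{remark}

\subsection{Existence of plans with bounded densities}

For $K<0$, the term $K\int g\,\Gamma(u)$ was controlled above by means of a density bound, which we still have to prove. For short transports we remove this term by taking $k>0$.

\begin{prop}\label{p:short}
There are $r_1,C>0$, depending only on $K$ and $N$, such that every optimal plan between $r_1$-close $\rho^0,\rho^1\in\B$ has densities at most $C\max_i\|\rho^i\|_\infty$.
\end{prop}

\begin{proof}
Take $\beta=2\alpha$ and $k=2|K|+1$. Choose $b>0$ with $\frac32kb+\alpha k^2b^2\le1/\beta$, and set $r_1:=\sqrt{2b}$.

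\emph{Step 1: a discrete evolution variational inequality.} Let $\mu$ be a finite measure with bounded support, and $\lambda>0$. We claim that there is $0\le\eta^\lambda\in L^q$ such that
\begin{equation}\label{EVI}
\int\psi_1\eta^\lambda-\int\psi_0\nu+\frac\lambda2\,\U(\eta^\lambda)\le\frac12W^2(\nu,\mu)+\frac{3\lambda}2\,\U(\nu)
\end{equation}
for every $\nu\in\B$ with the mass of $\mu$ and every subsolution with $|\psi|\le b$.

First let $\mu\in\B$. We use \eqref{action} along a regular curve from $\nu$ to $\mu$, with $\tau(s)=\lambda s(3-s)/2$. Put $\kappa:=\tau'/(\beta\tau)>0$. Since $0\le\tau'p\le\tau a\kappa$, the maximum principle for \eqref{dual} gives
\[
-b\le u\le b+\kappa/k .
\]
Since $K+k/2\ge0$, completing the square in $\Delta u$ gives
\[
\mathcal R\ge\beta\tau\Big(\kappa ku-\frac{(ku)^2}2\Big)\ge-\tau'kb-\alpha\tau k^2b^2\ge-\frac\lambda\beta .
\]
The middle inequality follows by evaluating a concave function of $u$ at the two extreme values. As $\int g=\beta\U_\delta(\eta)+q\delta^\beta\int\eta$ and $\tau''=-\lambda$, we obtain
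\[
\tau'\frac{\mathrm d}{\mathrm ds}\U_\delta(\eta)+\int g\,\mathcal R\ge\frac{\mathrm d}{\mathrm ds}\big[\tau'\U_\delta(\eta)\big]-\frac{\lambda q\delta^\beta}\beta\int\rho_s .
\]
Now take the curve of Lemma~\ref{l:curve} with $M=b+\max_{[s_0,1]}\kappa/k$, which does not depend on $\delta$. On $[0,s_0]$ we have $\mathcal L\le0$. Integrating \eqref{action}, we get, as $\delta\downarrow0$,
\[
\int\psi_1J_\lambda\mu-\int\psi_0\nu+\frac\lambda2\,\U(J_\lambda\mu)\le\frac{W^2(\nu,\mu)}{2(1-s_0)}+\eps+\frac{3\lambda}2\,\U(\nu)+o(1).
\]
The function $J_\lambda\mu$ depends on $\delta$, but not on $\nu$, $\psi$, $s_0$ or $\eps$. Hence any weak $L^q$ limit point as $\delta\downarrow0$ satisfies \eqref{EVI}.

For general $\mu$, approximate it in $W$ by elements of $\B$ and take a further weak limit. The required $L^q$ bound is \eqref{EVI} with $\psi=0$.

\emph{Step 2: the entropy bound.} We argue as in \cite{DS}. Let $(\mu_t)$ be any geodesic from $\rho^0$ to $\rho^1$, and $\psi$ an optimal subsolution, so that $|\psi|\le b$. Fix $t$ and take $\mu=\mu_t$. Apply \eqref{EVI} to $\nu=\rho^0$ with the subsolution $t\psi_{ts}$, and to $\nu=\rho^1$ with the subsolution $-(1-t)\psi_{1-(1-t)s}$. Add the two inequalities with weights $1-t$ and $t$. By \eqref{opt} all transport terms cancel, leaving
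\[
\U(\eta^\lambda)\le3\big[(1-t)\U(\rho^0)+t\,\U(\rho^1)\big].
\]
Let $\bar\eta$ be a weak $L^q$ limit point as $\lambda\downarrow0$. For Lipschitz $\zeta$ with bounded support and small $\eps$, use the subsolution $\eps Q_{\eps s}\zeta$ in \eqref{EVI}. Letting $\lambda\downarrow0$ and then $\nu\to\mu_t$ gives $\int(Q_\eps\zeta)\bar\eta\le\int\zeta\de\mu_t$. Letting $\eps\downarrow0$, and using both signs of $\zeta$, we find $\mu_t=\bar\eta\m$.

Thus $S_{N/2}(\mu_t)\le3[S_{N/2}(\rho^0)+S_{N/2}(\rho^1)]$ along every geodesic between $r_1$-close densities. Remark~\ref{r:restr} concludes the proof.
\end{proof}

We reach the full range of lengths by a doubling argument based on Proposition~\ref{p:LC}.

\begin{prop}\label{p:long}
For every $r<\ell_N$, any two $r$-close elements of $\B$ are joined by a bounded optimal plan.
\end{prop}

\begin{proof}
The statement holds for small $r$ by Proposition~\ref{p:short}. It suffices to show that, if it holds for $r$, then it holds for $r'$ whenever $r'<2r<\ell_N$. In this situation $(\mathsf C_r)$ holds by Proposition~\ref{p:sharp}, and $\min_{[0,r]}\sB>0$.

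Let $\rho^0,\rho^1$ be $r'$-close. We may assume that $\supp\rho^i\subset B_\varsigma(x_i)$ with $x_i\in\supp\rho^i$, for a small $\varsigma$ depending on $r$ and $r'$. Indeed, split an optimal coupling into countably many pieces of this kind, and join the marginals of each piece by a bounded optimal plan. The sum is optimal, and it is bounded by Proposition~\ref{p:sharp} and Remark~\ref{r:restr}.

Let $E:=B_{3r}(x_0)$ and $\eps>0$. Among measures on triples $(x,z,y)$ with marginals $\rho^0,\eta,\rho^1$, where $\eta\in L^2(E)$ is free, minimize the integral of $c(x,z)+c(z,y)$ plus $\frac\eps2\int\eta^2$. Set
\[
c_\eps(x,y):=\essinf_{z\in E}\,[c(x,z)+c(z,y)+\eps\eta(z)].
\]
The linear variations used in Proposition~\ref{p:HL} show that almost every triple realizes this infimum, and that the $(x,y)$-marginal is optimal for the cost $c_\eps$.

Let $D=\di(x_0,x_1)\le r'$. Testing $c_\eps$ on the $\varsigma$-ball around a midpoint of $x_0$ and $x_1$, we see that for small $\eps$ almost every triple satisfies
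\[
c(x,z)+c(z,y)\le(D/2+3\varsigma)^2,\qquad\di(x,z)+\di(z,y)\ge D-2\varsigma .
\]
Both distances are therefore at most $r'/2+O(\sqrt{r\varsigma})$. For small $\varsigma$, all points of $\supp\eta$ are within distance $r$ of all points of $\supp\rho^0\cup\supp\rho^1$.

Let $a_0(x)+a_1(y)\le c_\eps(x,y)$ be a Lipschitz optimal dual pair on the supports, and put
\[
\psi^i:=\inf_{x\in\supp\rho^i}[c(x,\cdot)-a_i(x)].
\]
Then $\psi^0+\psi^1+\eps\eta\ge0$ a.e.\ on $E$. At almost every triple equality holds, and the two infima are attained at $x$ and at $y$. So $\eps\eta=(\psi^0+\psi^1)^-$ on $E$, we have $\eta\in\B\cap\T$, and $\psi^i$ is a potential from $\eta$ to $\rho^i$.

Choose $\Lambda$, independent of $\eps$, so large that the bracket in \eqref{LC2} is negative for both $\rho^0$ and $\rho^1$. For $G=(\eta-\Lambda)^+$, adding the two inequalities gives
\[
0\le\alpha\eps\,\E(G,G)=-\alpha\,\E(G,\psi^0+\psi^1)\le-c_0\int G
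\]
for some $c_0>0$. Hence $\eta\le\Lambda$.

Let $\bar\eta$ be a weak$^*$ limit point as $\eps\downarrow0$. Any $W$-midpoint of $\rho^0$ and $\rho^1$ can be approximated by bounded densities on $E$. Therefore $W^2(\rho^0,\bar\eta)+W^2(\bar\eta,\rho^1)\le\frac12W^2(\rho^0,\rho^1)$, that is, $\bar\eta\in\B$ is a midpoint. It is $r$-close to both $\rho^i$, and we conclude by concatenating the two geodesics given by the hypothesis.
\end{proof}

\begin{theorem}\label{t:B}
Let $(X,\di,\m)$ be infinitesimally Hilbertian, with $\m$ finite on bounded sets, and let $K\in\R$ and $N<0$. The following are equivalent:
\begin{enumerate}
\item[$(i)$] $\CD^*(K,N)$;
\item[$(ii)$] $(\mathsf C_r)$ for some $r>0$;
\item[$(iii)$] the gradient estimate \eqref{GE} and the Sobolev-to-Lipschitz property;
\item[$(iv)$] $\BE(K,N)$ and the Sobolev-to-Lipschitz property.
\end{enumerate}
\end{theorem}

\begin{proof}
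By Theorem~\ref{t:A} and Lemma~\ref{l:GE}, only $(iv)\Rightarrow(i)$ remains. Let $\pi$ be an optimal coupling of two absolutely continuous probability measures. If $\pi(\di\ge\ell_N)>0$, the right-hand side of \eqref{CD} is infinite for all $N'\in[N,0)$, and any geodesic will do. Otherwise $\pi$ is a countable sum of couplings whose marginals belong to $\B$ and are $r$-close for some $r<\ell_N$. Join each pair by Proposition~\ref{p:long}. The sum of these plans is optimal, and Proposition~\ref{p:sharp} applies to it.
\end{proof}

\begin{example}[The converse fails for quasi-Radon measures]\label{ex}
The half-plane $\{x_1\ge0\}$ with $\m=x_1^{N-2}\de x$ satisfies $\CD(0,N)$, since its interior is convex and has $\mathrm{Ric}_N\ge0$. Change the length distance by halving the length of curves in the boundary line. The Cheeger energy does not change, so $\BE(0,N)$ persists. So does the Sobolev-to-Lipschitz property, because Lipschitz functions in $L^2(\m)$ vanish on the boundary. However, the midpoints between two small, distant balls at the same height now lie on the boundary. Hence $\CD^*(0,N)$ fails.
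\end{example}

\section{Fundamental properties of $\RCD^*(K,N)$ spaces}\label{s:5}

In view of the previous sections, for $N<0$ we call an infinitesimally Hilbertian $\CD^*(K,N)$ space an \emph{$\RCD^*(K,N)$ space}.

\begin{corollary}[Local-to-global property]
Let $X$ be infinitesimally Hilbertian, with $\m$ finite on bounded sets. Suppose that, for some $r>0$, the $\CD^*(K,N)$ condition holds for all pairs of measures supported in a common ball of radius $r$. Then $X$ is an $\RCD^*(K,N)$ space.
\end{corollary}

\begin{proof}
The hypothesis implies $(ii)$ of Theorem~\ref{t:B}.
\end{proof}

The next two statements extend the Lichnerowicz inequality of \cite{Ohta,KM} to nonsmooth spaces, and a regularity estimate of \cite{AMS16} to negative dimension.

\begin{corollary}[Spectral gap]
On an $\RCD^*(K,N)$ space with $K>0$ and $\m(X)=1$,
\[
\frac{KN}{N-1}\int\Big(f-\int f\Big)^2\le\E(f),\qquad f\in W^{1,2}.
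\]
\end{corollary}

\begin{proof}
Taking $g=1$ in \eqref{BE} gives $(1+\alpha)\int(\Delta f)^2\ge K\E(f)$. So the spectrum of $-\Delta$ does not meet $(0,K/(1+\alpha))$. Its kernel consists of constants, by the Sobolev-to-Lipschitz property.
\end{proof}

\begin{prop}[Lipschitz regularity]\label{p:Lip}
On an $\RCD^*(K,N)$ space, every $f\in D(\Delta)$ with $f,\Delta f\in L^\infty$ has a representative with $\Lip(f)\le C_{K,N}(\|f\|_\infty+\|\Delta f\|_\infty)$.
\end{prop}

\begin{proof}
Let $v\in D(\Delta)$ with $v,\Delta v\in L^\infty$. For $g=R_\tau\zeta$ with $0\le\zeta\in L^1\cap L^\infty$, we have $\int g\Gamma(v)=\frac12\int v^2\Delta g-\int gv\Delta v$ and $\Delta g\le g/\tau$. Hence $R_\tau\Gamma(v)\le\|v\|_\infty^2/(2\tau)+\|v\|_\infty\|\Delta v\|_\infty$. By Theorem~\ref{t:A},
\[
\Lip(R_\tau v)\le C\big(\tau^{-1/2}\|v\|_\infty+\tau^{1/2}\|\Delta v\|_\infty\big),\qquad\tau\le\tau_0:=(1+4|K|)^{-1}.
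\]
Now $R_\tau f-R_{2\tau}f=R_\tau v$ for $v=\frac12(f-R_{2\tau}f)$. This $v$ satisfies $\|v\|_\infty\le\tau\|\Delta f\|_\infty$ and $\|\Delta v\|_\infty\le\|\Delta f\|_\infty$. Thus $\Lip(R_\tau f-R_{2\tau}f)\le C\sqrt\tau\|\Delta f\|_\infty$. Sum over $\tau=2^{-j}\tau_0$, $j\ge1$, and add the estimate for $R_{\tau_0}f$.
\end{proof}

The stability theorems of \cite{MRS,Osh} concern the curvature-dimension condition alone. We now show that infinitesimal Hilbertianity also passes to the limit. For $N\in[1,\infty]$ this is due to \cite{AGS14b,GMS}; see \cite{ANRV} for local curvature bounds.

\begin{theorem}[Stability]
Let $(X_j,\di_j,\m_j)$ be compact $\RCD^*(K,N)$ spaces with probability measures. Suppose that they converge in the measured Gromov--Hausdorff sense to a compact space $(X,\di,\m)$ with $\supp\m=X$. Then $X$ is an $\RCD^*(K,N)$ space.
\end{theorem}

\begin{proof}
Realize the convergence in a compact metric space $Z$. The limit $X$ is geodesic. For continuous $u_j$ on $X_j$ and $u$ on $X$, write $u_j\to u$ if $u_j(x_j)\to u(x)$ whenever $x_j\to x$. Lemma~\ref{l:StL}$(ii)$ and integration along geodesics give
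\begin{equation}\label{lim}
u_j\to u,\quad\zeta_j\to\zeta,\quad\Gamma(u_j)\le\zeta_j\qquad\Longrightarrow\qquad(\lip u)^2\le\zeta .
\end{equation}
Let $\lip_a$ denote the asymptotic Lipschitz constant, which is upper semicontinuous. The Cheeger energy $\E$ of $X$ is also the relaxation of $\int(\lip_au)^2\de\m$ \cite{AGS13}. Moreover, every Lipschitz $u$ on $X$ has a Lipschitz extension to $Z$ with the same $\lip_a$ at points of $X$ \cite{DGP}. For this extension,
\begin{equation}\label{limsup}
\limsup_j\E_j(u)\le\int(\lip_au)^2\de\m .
\end{equation}

By Proposition~\ref{p:Lip} and a diagonal argument, we may assume that $R^j_\tau h\to T_\tau h$ for all $h\in C(Z)$ and rational $\tau>0$, with $T_\tau$ linear. Let $h$ be Lipschitz, $f_j=R^j_\tau h$ and $f=T_\tau h$. The functions $f_j$ and $\Delta f_j=(f_j-h)/\tau$ are equi-bounded and equi-Lipschitz. Applying \eqref{GE}, with a small parameter $s$, to $f_j-s\Delta f_j$ yields
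\[
\Gamma(f_j)\le R^j_s\Gamma(f_j)+Cs .
\]
For fixed $s$, the right-hand sides are equi-bounded, and equi-Lipschitz by Proposition~\ref{p:Lip}. Passing to subsequences in \eqref{lim}, integrating, and letting $s\downarrow0$, we get $\E(f)\le\liminf_j\E_j(f_j)$.

Since $f_j$ minimizes $\tau\E_j(u)+\|u-h\|^2_{L^2(\m_j)}$, this inequality and \eqref{limsup} show that $f$ minimizes $\tau\E(u)+\|u-h\|^2_{L^2(\m)}$. So the resolvents of $\E$ are linear for rational $\tau$. The corresponding Moreau--Yosida approximations are quadratic forms increasing to $\E$. Hence $X$ is infinitesimally Hilbertian, and $T_\tau=R_\tau$.

Next, in \eqref{GE} on $X_j$ replace $\Gamma(h)$ by any $\zeta\in C(Z)$ with $\zeta\ge(\lip_ah)^2$. This inequality passes to $X$ by \eqref{lim}. Letting $\zeta$ decrease to $(\lip_ah)^2$ and relaxing in $h$ gives \eqref{GE} on $X$ for rational $\tau$. Thus $\BE(K,N)$ holds.

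Finally, take two non-negative functions in $C(Z)$, of positive $\m$-integral, such that $\di\le r_1$ on the product of their supports. Normalize them on each $X_j$. By Proposition~\ref{p:short} they are joined by plans with uniformly bounded densities, and a limit plan joins them in $X$ with bounded densities. The proof of Lemma~\ref{l:StL}$(i)$ then gives the Sobolev-to-Lipschitz property. We conclude by Theorem~\ref{t:B}.
\end{proof}

\section{$\CD^e(K,N)$ and $\CD(K,\infty)$}\label{s:6}

In this section $\m$ is finite on bounded sets, and $X$ need not be infinitesimally Hilbertian. Let $\Ent(\rho\m)=\int\rho\log\rho$. The condition $\CD^e(K,N)$ of \cite{Ohta} is the $(K,N)$-convexity of $\Ent$. It asks that probability measures $\mu_0,\mu_1$ of finite entropy, at distance $W<\ell_N$, be joined by a geodesic with
\begin{equation}\label{CDe}
e^{\alpha\Ent(\mu_t)}\le\sigma^{(1-t)}_{K,N}(W)\,e^{\alpha\Ent(\mu_0)}+\sigma^{(t)}_{K,N}(W)\,e^{\alpha\Ent(\mu_1)} .
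\end{equation}

\begin{prop}
Assume $\CD^e(K,N)$ with $N<0$, and let $x_0,z_0\in X$ satisfy $\di(x_0,z_0)>3r>0$. Then any two probability measures of finite entropy on $B_r(x_0)$ are joined by a geodesic with
\begin{equation}\label{CDinf}
\Ent(\mu_t)\le(1-t)\Ent(\mu_0)+t\Ent(\mu_1)-\frac K2t(1-t)W^2(\mu_0,\mu_1).
\end{equation}
In particular, a complete weighted Riemannian manifold satisfies $\CD^e(K,N)$ for some $N<0$ if and only if $\mathrm{Ric}_\infty\ge K$.
\end{prop}

\begin{proof}
Let $\nu\in\B$ be a probability density supported in a small ball around $z_0$, of radius at most $r$ and at distance more than $2r$ from $B_r(x_0)$. Consider the measures $(1-\eps)\nu+\eps\mu_i$. If an optimal coupling moved mass from one ball to the other, it would also move mass back, contradicting cyclical monotonicity.

So these measures are at distance $\sqrt\eps\,W$, where $W=W(\mu_0,\mu_1)$. Every geodesic between them has the form $(1-\eps)\nu+\eps\mu^\eps_t$, for a geodesic $\mu^\eps_t$ from $\mu_0$ to $\mu_1$. The two parts have disjoint supports, so the entropy is $\eps\Ent(\mu^\eps_t)$ plus a constant independent of $t$. Thus \eqref{CDe} becomes
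\[
\Ent(\mu^\eps_t)\le\frac1{\alpha\eps}\log\Big[\sigma^{(1-t)}_{K,N}(\sqrt\eps\,W)\,e^{\alpha\eps\Ent(\mu_0)}+\sigma^{(t)}_{K,N}(\sqrt\eps\,W)\,e^{\alpha\eps\Ent(\mu_1)}\Big].
\]
Since $\sigma^{(t)}_{K,N}(\theta)=t-\frac{\alpha K}6t(1-t^2)\theta^2+O(\theta^4)$, the right-hand side tends to that of \eqref{CDinf} as $\eps\downarrow0$. The $\mu^\eps_t$ have bounded entropy and live on a fixed set of finite measure, so they are tight. The Arzel\`a--Ascoli theorem and lower semicontinuity give \eqref{CDinf}.

On a weighted manifold, \eqref{CDinf} on small balls implies $\mathrm{Ric}_\infty\ge K$. In turn this bound implies the $K$-convexity of $\Ent$ \cite[Ch.~17]{Vil}, hence its $(K,N)$-convexity for every $N<0$ \cite[Lem.~2.9]{Ohta}.
\end{proof}

\begin{remark}
For $a>0$, the Cauchy measure $(1+|x|^2)^{-(n+a)/2}\de x$ on $\R^n$ defines an $\RCD^*(0,-a)$ space. It is not log-concave, so it satisfies $\CD^e(0,N)$ for no $N<0$. The existence of $\mathrm{EVI}_{K,N}$ gradient curves from all initial points forces $(K,N)$-convexity \cite[\S4]{DMR}. Hence, in contrast with the case $N>0$, such flows of the Boltzmann entropy cannot characterize $\RCD^*(K,N)$ spaces of negative dimension.
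\end{remark}

\end{document}
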